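\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Domino tilings of tall boxes:\\ the order of magnitude of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

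\begin{abstract}
We study the twist of a random domino tiling of an $L\times M\times N$ box.
Saldanha proved that it is asymptotically normal when the base is fixed and
$N$ grows. He conjectured that its scale is $\sqrt{LMN}$ when all three sides grow.
We prove that, for $3\le L\le M$ and $LM$ even, the asymptotic variance per floor
lies between $cLM$ and $C(LM+L^2\log^4L)$, with absolute constants.
This confirms the predicted exponent for all these bases, and the predicted order
whenever $M\ge L\log^4L$. In the latter range the conjectured normal limit, and its
local version, hold along subsequences for sufficiently tall boxes with all sides
going to infinity. The full conjecture remains open.

The proof bounds the variance by the electrostatic energy of a random plug.
That energy is estimated by slicing the box in a second direction.
No periodic boundary conditions are imposed on the box.
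\end{abstract}

\section{Introduction}

A \emph{domino} is the union of two unit cubes with a common face.
A \emph{tiling} of a region is a decomposition of it into dominoes.
Our regions are the boxes $\cR_N=\cD\times[0,N]$ with base $\cD=[0,L]\times[0,M]$.
We write $\bT_N$ for a uniformly chosen tiling of $\cR_N$.

Two local moves act on tilings. A \emph{flip} retiles a $2\times2\times1$ slab filled by two dominoes.
A \emph{trit} rearranges three pairwise nonparallel dominoes inside a $2\times2\times2$ cube.
Milet and Saldanha \cite{MS} attach to each tiling $\bt$ an integer $\Tw(\bt)$, its \emph{twist}.
Flips preserve it. A trit changes it by $\pm1$, with a sign that depends only on the orientation of the trit.
The twist is a discrete analogue of the Hopf number of a vector field;
see \cite{FHNQ} and the survey \cite{KS}.
The following is the first item of Conjecture 1.1 in \cite{S}.

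\begin{conj}\label{conj}
As $\min(L,M,N)\to\infty$ with $LMN$ even, the variable $\Tw(\bT_N)/\sqrt{LMN}$
converges in distribution to a centered normal law.
\end{conj}

The known result concerns a fixed base.

\begin{theo}[{\cite[Theorems 3 and 8]{S}}]\label{theo:S}
Let $L,M\ge3$ with $LM$ even. There is a number $\sigma_{L,M}>0$ such that
$\Tw(\bT_N)/\sqrt N$ converges, as $N\to\infty$, to the centered normal law of variance $\sigma_{L,M}^2$.
Moreover, if $t_N\in\ZZ$ and $t_N/\sqrt N\to x$, then $\sqrt N\,\Prob[\Tw(\bT_N)=t_N]$
tends to the density of this law at $x$.
\end{theo}

The number $\sigma^2_{L,M}$ comes from the top eigenvalue of a matrix of size exponential in $LM$.
The proof does not say how it depends on the base, while the conjecture predicts that it is of order $LM$.
There are two obstacles to proving this.
First, the twist is not a sum of local terms, since dominoes at any distance interact.
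Second, correlations are expected to decay only like a power of the distance \cite{HKMS},
and there is no determinantal formula for them.
The estimates of Taggi \cite{T} are obtained on tori, and those of Chandgotia, Sheffield and Wolfram
\cite{CSW} concern deviations of macroscopic size.
We know of no earlier determination of the growth exponent of $\sigma_{L,M}$.

\begin{theo}\label{theo:main}
There are absolute constants $c,C>0$ such that, whenever $3\le L\le M$ and $LM$ is even,
\[ c\,LM\;\le\;\sigma_{L,M}^2\;\le\;C\,(LM+L^2\log^4L). \]
\end{theo}

Thus $\sigma^2_{L,M}=(LM)^{1+o(1)}$ uniformly in the shape of the base, and $\sigma_{L,M}^2$ has
exactly the order $LM$ once $M\ge L\log^4L$.
This gives normal limits at the conjectured scale for boxes whose three sides are all unbounded.

\begin{coro}\label{coro}
There is a function $N_0(L,M)$ with the following property.
Take any sequence of boxes with $L\to\infty$, $LM$ even, $M\ge L\log^4L$ and $N\ge N_0(L,M)$.
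Along a subsequence, $\Tw(\bT_N)/\sqrt{LMN}$ converges to a centered normal law with variance in $[c,2C]$.
Along the same subsequence, if the integers $t$ satisfy $t/\sqrt{LMN}\to x$, then
$\sqrt{LMN}\,\Prob[\Tw(\bT_N)=t]$ tends to the density of that law at $x$.
\end{coro}

This falls short of Conjecture \ref{conj}. We do not prove that $\sigma^2_{L,M}/LM$ converges,
we lose logarithms for nearly square bases, and we do not treat boxes with three comparable sides.

Several of our tools adapt older ideas.
Writing the transfer matrix with spin operators goes back to Lieb \cite{L}.
Lemma \ref{lemma:gauss} is a form of Gaussian domination, in the sense of \cite{FSS}, for currents.
The commutator estimate in Section \ref{section:sumrule} is modeled on the sum rule that bounds
superfluid stiffness by kinetic energy (see \cite{PTR}).
The time averaging in Section \ref{section:energy} imitates Feynman's relation between density
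fluctuations and excitation energies \cite{F}.
Exchanging alternating paths between two matchings is a standard device \cite{KRS,CSW,HLRU}.
The cancellation of a tiling against its mirror image is taken from \cite{S0}.

Section \ref{section:review} fixes notation, rewrites the twist, and states
Theorems \ref{theo:sumrule} and \ref{theo:energy}, which together give the upper bound.
Section \ref{section:operators} treats floors as operators.
Section \ref{section:sumrule} proves Theorem \ref{theo:sumrule}.
Sections \ref{section:exchange} and \ref{section:energy} prove Theorem \ref{theo:energy}.
Section \ref{section:trits} gives the lower bound and completes the proofs.
Section \ref{section:final} discusses what is left open.

\section{Review and results}\label{section:review}

From now on $c$ and $C$ denote positive absolute constants which may change from line to line.

We identify $\cD$ with the graph of its squares $\{0,\dots,L-1\}\times\{0,\dots,M-1\}$.
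Its edge set is $E$, and an edge is a set of two squares. Let $\epsilon(x)=(-1)^{x_1+x_2}$.
A \emph{plug} is any subset $p\subseteq\cD$. It is \emph{balanced} if $\sum_{x\in p}\epsilon(x)=0$.
(In \cite{S} only balanced plugs are used.)
A \emph{floor} is a triple $(p,S,p')$, with $S\subseteq E$, such that $p$, $p'$ and the edges of $S$ partition $\cD$.
A tiling of $\cR_N$ is a sequence of floors $(p_{k-1},S_k,p_k)$, $1\le k\le N$, with $p_0=p_N=\emptyset$.
Here $p_k$ records the vertical dominoes between floors $k$ and $k+1$.

Let $A_{p,p'}$ be the number of floors from $p$ to $p'$. The matrix $A$ is symmetric.
If $LM$ is even, its restriction to balanced plugs has a power with positive entries
\cite[Section 2]{S}. Let $\lambda$ be the Perron eigenvalue of this restriction.
Let $\Psi$ be its positive unit eigenvector, extended by zero to the other plugs.
The \emph{stationary tiling} of $\cD\times\RR$ gives each sequence of $n$ floors from $p$ to $p'$ the probability
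\begin{equation}\label{eq:stat}
\lambda^{-n}\,\Psi(p)\,\Psi(p').
\end{equation}
By the Perron--Frobenius theorem, it is the limit law of any fixed number of consecutive floors of $\bT_N$
whose distance to both ends goes to infinity.
Given $p_0$, its upper half and the mirror image of its lower half are independent and have the same law.
Probabilities and expectations refer to the stationary tiling unless another measure is specified.

We extend functions on $\cD$ to $\ZZ^2$ by the rules
\[ u(x+L\be_1)=-u(x),\qquad u(x+M\be_2)=u(x). \]
Inner products are sums over $\cD$. This extension is only a device for linear algebra and does not affect the tilings.
Define the commuting operators
\[ \nabla_iu(x)=u(x+\be_i)-u(x),\qquad \mu_iu(x)=\tfrac12\bigl(u(x+\be_i)+u(x)\bigr), \]
and put $\nabla=(\nabla_1,\nabla_2)$ and $\Delta=\nabla^*\nabla$.
The sign in the first rule gives $\Delta\ge4\sin^2(\pi/2L)\ge4/L^2$.

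The \emph{charge} of a plug is the function $q(p)=\epsilon\cdot(\one_p-\frac12)$.
For $e=\{x,x+\be_i\}\in E$, let $j_e$ be the vector field whose only nonzero entry is $\epsilon(x)$,
in component $i$ at $x$. The $j_e$ are orthonormal and $\nabla^*j_e=-\epsilon\one_e$.
With $j_S=\sum_{e\in S}j_e$, every floor satisfies
\begin{equation}\label{eq:floor}
q(p)+q(p')=\nabla^*j_S .
\end{equation}
Thus $q_k=(-1)^kq(p_k)$ and $J_k=(-1)^kj_{S_k}$ obey the conservation law
\begin{equation}\label{eq:cons}
q_k-q_{k-1}=\nabla^*J_k .
\end{equation}

We recall the definition of the twist \cite[Section 3]{MS}, taken along $\be_1$.
Give the cube over $x$ in floor $k$ the sign $(-1)^k\epsilon(x)$.
Orient each domino from its positive cube to its negative cube.
Consider a domino pointing along $\pm\be_2$ and a domino pointing along $\pm\be_3$, with respective signs
$\alpha,\beta$ and first coordinates $x_1,x_1'$.
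If their projections along $\be_1$ overlap, the pair contributes $\frac14\alpha\beta\sgn(x_1-x_1')$.
The twist is the sum of these contributions. We need a different way of distributing it among floors.

\begin{lemma}\label{lemma:gauge}
Let $W=(-\nabla_2^*,\nabla_1^*)\,\mu_1\mu_2\Delta^{-1}$ and
$\tau(p,S,p')=\langle j_S,W(q(p')-q(p))\rangle$. For every tiling of $\cR_N$,
\[ \Tw(\bt)=\sum_{k=1}^N\tau(p_{k-1},S_k,p_k). \]
Moreover $\|Wq\|^2\le\langle q,\Delta^{-1}q\rangle$ for all functions $q$, and $\|W\nabla^*\|\le1$.
\end{lemma}

\begin{proof}
For $x\in\cD$ put $su(x)=\frac12\sum_{x_1'=0}^{L-1}\sgn(x_1-x_1')\,u(x_1',x_2)$.
Then $s^*=-s$ and $\nabla_1s=\mu_1$. At $x_1=L-1$ the second identity uses antiperiodicity.
In particular $s$ commutes with the operators above.

A vertical domino at $x\in p_k$ has sign $(-1)^k\epsilon(x)$, and
$q_{k-1}+q_k=(-1)^{k-1}\epsilon\one_{p_{k-1}}+(-1)^k\epsilon\one_{p_k}$. So the definition reads
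\begin{equation}\label{eq:axial}
\Tw(\bt)=\sum_k\langle J_k,W_0(q_{k-1}+q_k)\rangle,\qquad W_0=(0,s\mu_2).
\end{equation}
Both $s$ and $\mu_2\nabla_2^*$ are antisymmetric, so $G=-s\mu_2\nabla_2^*\Delta^{-1}$ is symmetric.
A direct computation gives $W=W_0+\nabla G$. By \eqref{eq:cons},
\[ \sum_k\langle J_k,\nabla G(q_{k-1}+q_k)\rangle=\langle q_N,Gq_N\rangle-\langle q_0,Gq_0\rangle=0, \]
because $q_N=\pm q_0$. Hence $W$ may replace $W_0$ in \eqref{eq:axial}, which is the stated formula.
Finally, $\|\mu_i\|\le1$ gives $W^*W\le\Delta^{-1}$, and $\nabla\Delta^{-1}\nabla^*$ is an orthogonal projection.
\end{proof}

On balanced plugs let $A(t)_{p,p'}=\sum_S\exp(it\,\tau(p,S,p'))$.
Turning a floor upside down changes the sign of $\tau$.
So $A(t)$ is Hermitian for real $t$, and $A(-t)$ is its transpose.
Its top eigenvalue $\lambda(t)$ is therefore even and analytic near $0$.
Uniformly in a complex neighborhood of $0$,
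\[ \EE\exp(it\Tw(\bT_N))=\frac{(A(t)^N)_{\emptyset,\emptyset}}{(A^N)_{\emptyset,\emptyset}}
=\Bigl(\frac{\lambda(t)}{\lambda}\Bigr)^N(\rho(t)+o(1)), \]
with $\rho$ analytic and $\rho(0)=1$. It follows that
\begin{equation}\label{eq:sigma}
\frac{\lambda(t)}\lambda=1-\tfrac12\sigma^2_{L,M}t^2+o(t^2),\qquad
\sigma^2_{L,M}=\lim_{N\to\infty}\frac{\Var\Tw(\bT_N)}N .
\end{equation}

Let $\mathcal E_{L,M}=\EE\langle q_0,\Delta^{-1}q_0\rangle$ be the mean electrostatic energy of a stationary plug.
In both theorems below, $3\le L\le M$ and $LM$ is even.

\begin{theo}\label{theo:sumrule}
We have $\sigma^2_{L,M}\le C\,(LM+\mathcal E_{L,M})$.
\end{theo}

\begin{theo}\label{theo:energy}
We have $\mathcal E_{L,M}\le C\,(LM+L^2\log^4L)$.
\end{theo}

Independent charges would have energy of order $LM\log L$.
For long bases, Theorem \ref{theo:energy} therefore says that a plug fluctuates less than independent signs do.

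\section{Floors as operators}\label{section:operators}

In this section $\cD$ is any rectangle, and operators act on real functions of all plugs.
For $X\subseteq\cD$, let $(D_Xv)(p)=v(p\cup X)$ if $p\cap X=\emptyset$, and $(D_Xv)(p)=0$ otherwise.
These operators have norm at most $1$ and commute with each other.
If $X$ and $Y$ meet, then $D_XD_Y=0$.
If they are disjoint, then $D_XD_Y=D_{X\cup Y}$ and $D_X$ commutes with $D_Y^*$.
Let $(Rv)(p)=v(\cD\setminus p)$, so that $RD_XR=D_X^*$.

For $a\in\RR^E$ and $h:\cD\to[0,\infty)$, define
\[ A_{a,h}=\exp\Bigl(\sum_xh_xD_{\{x\}}+\sum_{e\in E}\exp(a_e)D_e\Bigr)R . \]
This matrix counts floors in which a horizontal domino $e$ has weight $\exp(a_e)$, and in which a square $x$
may be left uncovered, with weight $h_x$. In particular $A_{0,0}=A$.
The next lemma says that opposite changes of the weights in two consecutive floors cost only a second order term.

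\begin{lemma}\label{lemma:gauss}
For all $a$ and $h$,
\[ \|A_{-a,h}\,A_{a,h}\|\le\|A\|^2\exp\Bigl(C\|a\|^2+2\sum_xh_x\Bigr). \]
\end{lemma}

\begin{proof}
Replacing by $0$ every $a_e$ with $|a_e|>1$ changes each entry of $A_{\pm a,h}$ by a factor of at most $\exp\|a\|^2$.
Since the entries are nonnegative, we may assume that all $|a_e|\le1$.

Let $H=\sum h_xD_{\{x\}}$ and $X=\sum a_eD_e$.
Write $\sum(\exp(\pm a_e)-1)D_e=\pm X+Y_\pm$, where $\|Y_\pm\|\le\|a\|^2$.
Using the commutation rules and $RD_XR=D_X^*$, we obtain
\[ A_{-a,h}A_{a,h}=\exp(H)\,A\,\exp(Y_-^*)\;U(1)\;\exp(Y_+)\,A\,\exp(H^*), \]
where $U(t)=\exp(-tX^*)\exp(tX)$. It remains to bound $\|U(1)\|$.

We have $U'(t)=(X-X^*+B(t))\,U(t)$, with
\[ B(t)=\sum_ea_e\bigl(\exp(-tX^*)D_e\exp(tX^*)-D_e\bigr). \]
In the term indexed by $e$, we may keep in $X^*$ only the at most seven edges $f$ meeting $e$.
For $0\le t\le1$ this term thus has norm at most $C|a_e|\sum_f|a_f|$, the sum being over these edges.
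Hence $\|B(t)\|\le C\|a\|^2$. Since $X-X^*$ is antisymmetric,
\[ \tfrac d{dt}\|U(t)v\|^2\le C\|a\|^2\,\|U(t)v\|^2 \]
for every $v$, and the result follows.
\end{proof}

We also need to know that unbalanced plugs do not increase the growth rate.

\begin{lemma}\label{lemma:sector}
If $LM$ is even, then $\|A\|=\lambda$.
\end{lemma}

\begin{proof}
Let $Q(p)=\sum_{x\in p}\epsilon(x)$. Each floor has $Q(p')=-Q(p)$.
For odd $N$, let $z_N(Q)$ count sequences of $N$ floors with $Q(p_0)=Q$ and no other condition on the end plugs.
Reading them backwards shows that $z_N(Q)=z_N(-Q)$.

Let $Q>0$, and superimpose a sequence counted by $z_N(Q)$ and one counted by $z_N(-Q)$.
Their symmetric difference consists of cycles and of paths which end in half dominoes at the top or bottom.
Exchanging the two tilings along one path changes $Q(p_0)$ of the first by $0$ or $\pm1$.
It changes only if exactly one end of the path is at the bottom.
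Exchanging all paths changes it by $-2Q$. So there are $Q$ paths whose exchange makes both sequences balanced.
The original pair is determined by the new pair and the bottom ends of these paths.
Therefore $z_N(Q)^2\le2^{LM}z_N(0)^2$.
Now use $\|A\|^N\le\sum_Qz_N(Q)$ and $z_N(0)\le2^{LM}\lambda^N$, and let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{theo:sumrule}}\label{section:sumrule}

Let $(p,S,p')$ be a stationary floor and $\tau=\tau(p,S,p')$. By \eqref{eq:stat},
\[ (A(t)\Psi)(p)=\lambda\,\Psi(p)\,\EE[\exp(it\tau)\mid p]. \]
For small real $t$, the norm of $A(t)$ is $\lambda(t)$. Thus
$\lambda(t)^2\ge\lambda^2\,\EE\,|\EE[\exp(it\tau)\mid p]|^2$.
Comparing terms of order $t^2$ in \eqref{eq:sigma} gives
\begin{equation}\label{eq:RR}
\sigma^2_{L,M}\le\EE\Var(\tau\mid p).
\end{equation}

Let $K_{ef}=\langle j_e,W\nabla^*j_f\rangle$, so that $\|K\|\le1$.
By \eqref{eq:floor}, $q(p')-q(p)=\nabla^*j_S-2q(p)$. Hence $\tau=F_1+F_2$, where
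\[ F_1=\sum_{e\in S}a_e(p),\qquad F_2=\frac12\sum_{e,f\in S}\kappa_{ef}. \]
Here $a_e(p)=K_{ee}-2\langle j_e,Wq(p)\rangle$, and $\kappa$ is $K+K^*$ with its diagonal set to zero.
In particular $\|\kappa\|\le4$. We also write $a_e$ for the operator of multiplication by $a_e(p)$.
By Lemma \ref{lemma:gauge},
\begin{equation}\label{eq:asize}
\mathcal A:=\sum_e\|a_e\Psi\|^2\le2|E|+8\,\mathcal E_{L,M}.
\end{equation}
Adding a disjoint edge $f$ to $p$ adds $-\nabla^*j_f$ to $q(p)$. With $k=2K$, this gives
\begin{equation}\label{eq:shift}
D_f\,a_e=(a_e+k_{ef})\,D_f .
\end{equation}

The eigenvector equation shows that, for distinct edges $e_1,\dots,e_n$,
\begin{equation}\label{eq:cond}
\Prob[e_1,\dots,e_n\in S\mid p]=\frac{(D_{e_1}\cdots D_{e_n}\Psi)(p)}{\Psi(p)} .
\end{equation}
In particular $0\le D_e\Psi\le\Psi$.
Write $\langle X\rangle=\langle\Psi,X\Psi\rangle$.
Suppose that $\EE[F\mid p]=(X\Psi)(p)/\Psi(p)$ and that $X\Psi$ vanishes on unbalanced plugs.
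Then $\EE\Var(F\mid p)=\EE F^2-\|X\Psi\|^2$. Also
\[ \langle X^2\rangle\le\tfrac12\|X\Psi\|^2+\tfrac12\|X^*\Psi\|^2=\|X\Psi\|^2+\tfrac12\langle[X,X^*]\rangle . \]
Therefore
\begin{equation}\label{eq:sumrule}
\EE\Var(F\mid p)\le\bigl(\EE F^2-\langle X^2\rangle\bigr)+\tfrac12\langle[X,X^*]\rangle .
\end{equation}
Correlations between distant dominoes will cancel on the right hand side.

We make one more observation. If $Z_e=\sum_fm_{fe}D_f$ for a real matrix $m$ with $\|m\|\le4$, then
\begin{equation}\label{eq:Z}
\sum_e\|Z_e\Psi\|^2\le16|E|,\qquad\sum_e\|Z_e^*\Psi\|^2\le16|E| .
\end{equation}
Indeed, apply $m^*$ at each plug to the vector of values of $D_f\Psi$ or $D_f^*\Psi$.
We also put $c_{ef}=[D_e,D_f^*]$. It has norm at most $2$ and vanishes unless $e$ meets $f$.

\begin{lemma}\label{lemma:F1}
We have $\EE\Var(F_1\mid p)\le C(\mathcal A+|E|)$.
\end{lemma}

\begin{proof}
Take $X=\sum a_eD_e$ and $Z_e=\sum_fk_{fe}D_f$. By \eqref{eq:cond} and \eqref{eq:shift},
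\[ \EE F_1^2=\sum_{e,f}\langle a_ea_fD_eD_f\rangle+\sum_e\langle a_e^2D_e\rangle,\qquad
X^2=\sum_{e,f}a_e(a_f+k_{fe})D_eD_f . \]
Thus, by \eqref{eq:Z} and Cauchy--Schwarz,
\[ \EE F_1^2-\langle X^2\rangle=\sum_e\langle a_e^2D_e\rangle-\sum_e\langle a_e\Psi,D_eZ_e\Psi\rangle
\le C(\mathcal A+|E|). \]
Using \eqref{eq:shift} and its adjoint,
\[ [X,X^*]=\sum_{e,f}a_ec_{ef}a_f+\sum_{e,f}D_f^*\,(a_ek_{fe}+k_{ef}a_f+k_{ef}k_{fe})\,D_e . \]
The first sum contributes at most $C\mathcal A$ to $\langle[X,X^*]\rangle$. The second contributes
\[ 2\sum_e\langle Z_e\Psi,a_eD_e\Psi\rangle+\sum_{e,f}k_{ef}k_{fe}\langle D_f\Psi,D_e\Psi\rangle . \]
This is at most $C(\mathcal A+|E|)$, because $\|a_eD_e\Psi\|\le\|a_e\Psi\|$ and $\sum k_{ef}^2\le4|E|$.
Apply \eqref{eq:sumrule}.
\end{proof}

\begin{lemma}\label{lemma:F2}
We have $\EE\Var(F_2\mid p)\le C|E|$.
\end{lemma}

\begin{proof}
Take $X=\frac12\sum\kappa_{ef}D_eD_f$ and $Z_e=\sum_f\kappa_{ef}D_f$.
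Expand $F_2^2$ as a sum over two pairs of edges of $S$.
By \eqref{eq:cond}, the terms where the pairs have no common edge have total expectation $\langle X^2\rangle$.
The remaining terms add up to
\[ \sum_{e\in S}\Bigl(\sum_{f\in S}\kappa_{ef}\Bigr)^2-\frac12\sum_{e,f\in S}\kappa_{ef}^2\le16|E| . \]

For the commutator, put $V_e=[D_e,X^*]$. The Leibniz rule gives
\[ [X,X^*]=\frac12\sum_e(V_eZ_e+Z_eV_e),\qquad V_e=\frac12\sum_f(c_{ef}Z_f^*+Z_f^*c_{ef}). \]
Only boundedly many terms of $Z_f^*$ fail to commute with $c_{ef}$, so $\|[c_{ef},Z_f^*]\|\le C$.
Up to an operator of norm at most $C$, we may therefore replace $V_e$ by $\sum_fZ_f^*c_{ef}$ in $V_eZ_e$,
and by $\sum_fc_{ef}Z_f^*$ in $Z_eV_e$.
With $z_e=\|Z_e\Psi\|+\|Z_e^*\Psi\|$, we get
\[ \langle[X,X^*]\rangle\le C\sum_{e\cap f\ne\emptyset}z_ez_f+C\sum_ez_e\le C|E| \]
by \eqref{eq:Z}. Apply \eqref{eq:sumrule}.
\end{proof}

Theorem \ref{theo:sumrule} follows from \eqref{eq:RR}, \eqref{eq:asize}, the two lemmas and $|E|\le2LM$.

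\section{Exchanging the ends of two boxes}\label{section:exchange}

Lemma \ref{lemma:gauss} controls dominoes lying within a slice.
To apply it to vertical dominoes we shall slice the box along $\be_2$.
In that direction the box is short, and the effect of its two ends has to be estimated.

Fix $L$. Let $\varphi(m)=\log\|A\|$ for the $L\times m$ rectangle, and let
\[ \eta(m)=\frac Lm\log^2m . \]

\begin{prop}\label{prop:exchange}
If $4\le m\le M$, then
\[ (M-m)\,\limsup_{n\to\infty}\frac{\varphi(n)}n\le\varphi(M)-\varphi(m)+C\eta(m). \]
\end{prop}

\begin{proof}
It suffices to prove that, for all integers $r\ge0$,
\begin{equation}\label{eq:exchange}
\varphi(m)+\varphi(M+r)\le\varphi(M)+\varphi(m+r)+C\eta(m).
\end{equation}
Indeed, this bounds the increment of $\varphi$ over every interval of length $M-m$ starting at $m$ or later.

Let $N\ge4$ be even. For an interval $I$ of integers, let $\Gamma(I)$ be the graph
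$\{0,\dots,L-1\}\times I\times\ZZ/N\ZZ$.
Its number $Z(I)$ of perfect matchings is a trace $\tr A^N$, so $\log Z(I)=N\varphi(|I|)+O(1)$.
Throughout this proof, $O(1)$ means bounded in $N$. Put
\[ I_1=[1,m],\quad I_2=[1-r,M],\qquad I_1'=[1,M],\quad I_2'=[1-r,m]. \]
Let $\bt_1,\bt_2$ be independent uniform perfect matchings of $\Gamma(I_1)$ and $\Gamma(I_2)$.

Inside the overlap $\Gamma(I_1)$, their symmetric difference consists of alternating cycles and paths.
A path starts and ends with edges of $\bt_1$.
At each of its endpoints, an edge of $\bt_2$ leaves the overlap, either on the left ($x_2<1$) or on the right ($x_2>m$).
Call the path \emph{crossing} if it has one end of each kind. Let $k$ be the number of crossing paths.

We perform two operations on the pair $(\bt_1,\bt_2)$.
Each one deletes some end edges of paths and reassigns other edges between the two matchings.
A deleted edge leaves one uncovered vertex in each new matching, and both lie in the overlap.
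Given the new pair, the old pair is determined once we choose, for each uncovered vertex of the first matching,
the neighbor to which it was matched.
Indeed, this recovers the union of $\bt_1$ and $\bt_2$; the assignment of edges along paths is then forced,
and cycles are never altered.
So an outcome with $n$ deleted edges has at most $6^n$ preimages.
We give uncovered vertices the weight $h=m^{-2}$, and put $\theta=h^2/6$.

\emph{First operation.} Delete the left end edge of each crossing path and exchange the two matchings on the rest of it.
Exchange them also on each path with both ends on the right.
Transfer to the first matching all edges having a vertex with $x_2>m$.
We obtain matchings of $\Gamma(I_1')$ and $\Gamma(I_2')$, with $k$ edges deleted.
By Lemma \ref{lemma:gauss} with $a=0$, allowing uncovered vertices in the overlap multiplies a partition function
by at most $\exp(NhLm+O(1))$. Hence
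\begin{equation}\label{eq:op1}
Z(I_1)Z(I_2)\,\EE\,\theta^k\le Z(I_1')Z(I_2')\exp(2NL/m+O(1)).
\end{equation}

\emph{Second operation.} For a matching $\bt$, let $\Phi(\bt)$ be the sum of the $\be_2$ components of its
oriented edges contained in the overlap.
Traverse each path and cycle so that the edges of $\bt_1$ are followed along their orientation.
Then $\Phi(\bt_1)-\Phi(\bt_2)$ is the total displacement along $\be_2$.
A crossing path contributes $\pm(m-1)$, and all other components contribute $0$.

On every crossing path with a negative contribution, delete both end edges and exchange the matchings on the rest.
That path now contributes at least $m-3$.
We obtain matchings $\bt_1',\bt_2'$ of the same two graphs, with at most $2k$ edges deleted and
$\Phi(\bt_1')-\Phi(\bt_2')\ge(m-3)k$.

Let $t\ge0$. The weight $\exp(\pm t\Phi)$ gives reciprocal weights to a given edge in consecutive floors.
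The corresponding partition function, with uncovered vertices, is thus $\tr(A_{-a,h}A_{a,h})^{N/2}$ for some $a$
with $\|a\|^2\le t^2Lm$. Lemma \ref{lemma:gauss} gives
\[ \EE\bigl[\theta^{2k}\exp(t(m-3)k)\bigr]\le\exp\bigl(CN(t^2Lm+L/m)+O(1)\bigr). \]
Choose $t=3\log(1/\theta)/(m-3)$. By Jensen's inequality,
\[ \EE k\le CN\,\frac{L\log m}m+O(1). \]

Finally, $\log\EE\,\theta^k\ge-\log(1/\theta)\,\EE k\ge-CN\eta(m)-O(1)$.
Insert this in \eqref{eq:op1}, take logarithms, divide by $N$ and let $N\to\infty$.
This proves \eqref{eq:exchange}.
\end{proof}

\section{Proof of Theorem \ref{theo:energy}}\label{section:energy}

For bounded $L$, the theorem follows from $\Delta^{-1}\le L^2/4$. So assume $L\ge8$.
Let $M_0=2\lfloor M/2\rfloor$.
A \emph{pair} is a set of two squares $\{(x_1,2i),(x_1,2i+1)\}$.
For even $m$ with $2\le m\le M/2$, let $\cD_m$ be the set of squares with $m\le x_2<M_0-m$.
It is a union of pairs. For a set $B$ of squares, write $q_k(B)=\sum_{x\in B}q_k(x)$.

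\begin{lemma}\label{lemma:vertical}
Let $a_1,\dots,a_{N-1}$ be functions supported on $\cD_m$ and constant on pairs. For the tiling $\bT_N$,
\[ \log\EE\exp\sum_k\langle a_k,q_k\rangle\le C\sum_k\|a_k\|^2+CN\eta(2m)+o(N). \]
The term $o(N)$ is for fixed $L,M,m$ and does not depend on the $a_k$.
\end{lemma}

\begin{proof}
Since $a_k$ is orthogonal to $\epsilon$, we have
$\langle a_k,q_k\rangle=\sum_{x\in p_k}(-1)^k\epsilon(x)a_k(x)$.
So the exponential is a product of weights on vertical dominoes.

Slice the box into $M$ layers perpendicular to $\be_2$.
Let $\tilde A$ be the matrix for the $L\times N$ rectangle, and let $\delta$ be the indicator of its empty plug.
Vertical dominoes lie within layers, and they have reciprocal weights in layers $2i$ and $2i+1$.
The first $m$ and the last $m$ layers carry no weights. By Lemma \ref{lemma:gauss}, the weighted count of tilings is at most
\[ \|\tilde A^m\delta\|^2\,\exp\Bigl((M-2m)\varphi(N)+C\sum_k\|a_k\|^2\Bigr). \]
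The number $\|\tilde A^m\delta\|^2$ counts tilings of the $L\times2m\times N$ box, so it is at most $\exp(N\varphi(2m))$.
By Lemma \ref{lemma:sector} and Perron--Frobenius, $\cR_N$ has $\exp(N\varphi(M)+O(1))$ tilings.
Divide, and apply Proposition \ref{prop:exchange} with $2m$ in place of $m$.
\end{proof}

The lemma controls averages of the charge over several floors.
The conservation law lets us return to a single plug.

\begin{lemma}\label{lemma:blocks}
Let $B_1,\dots,B_n\subseteq\cD_m$ be disjoint rectangles which are unions of pairs.
Suppose each has area at most $\alpha$ and perimeter at most $\beta$. For every integer $T\ge1$,
\[ \sum_i\EE\,q_0(B_i)^2\le C\Bigl(\frac{\alpha n}T+\alpha\,\eta(2m)+nT\beta\Bigr). \]
\end{lemma}

\begin{proof}
Divide the even levels $2,4,\dots$ of $\cR_N$ into consecutive groups of $T$ levels, discarding any remainder.
For each group and each $i$, take the indicator of $B_i$ on the levels of the group, normalized to have norm $1$.
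This gives orthonormal vectors $v_1,\dots,v_\nu$, with $\nu\le nN/2T$.
Let $X_l$ be the inner product of $v_l$ with $(q_k)_k$.

Apply Lemma \ref{lemma:vertical} to $a=b\sum\gamma_lv_l$, where the $\gamma_l$ are independent standard Gaussians
and $b>0$ is a small absolute constant. Integrating over the $\gamma_l$ gives
\[ \EE\exp\Bigl(\frac{b^2}2\sum_lX_l^2\Bigr)\le2^{\nu/2}\exp\bigl(CN\eta(2m)+o(N)\bigr). \]
Apply Jensen's inequality, divide by $N$ and let $N\to\infty$.
For the stationary average $\bar q=\frac1T\sum_{j=0}^{T-1}q_{2j}$, we obtain
\begin{equation}\label{eq:avg}
\sum_i\frac{\EE\,\bar q(B_i)^2}{|B_i|}\le C\Bigl(\frac nT+\eta(2m)\Bigr).
\end{equation}

By \eqref{eq:cons}, $Y=q_{2j}(B_i)-q_0(B_i)$ equals $\sum_{k=1}^{2j}\langle J_k,\nabla\one_{B_i}\rangle$.
The weight $\exp(tY)$ involves at most $\beta$ edges of each floor, and it is reciprocal in consecutive floors.
Lemmas \ref{lemma:gauss} and \ref{lemma:sector}, with \eqref{eq:stat}, give
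$\EE\exp(tY)\le\exp(Cj\beta t^2)$ for all real $t$. So $\EE Y^2\le Cj\beta$.
Consequently $\EE(\bar q(B_i)-q_0(B_i))^2\le CT\beta$. Together with \eqref{eq:avg} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:energy}]
Choose $J$ with $L/4<2^J\le L/2$. For $0\le j\le J$, let
\[ \Sigma_j=\sum_Qq_0(Q\cap\cD)^2, \]
where $Q$ ranges over the dyadic squares of side $2^j$. We first show that
\begin{equation}\label{eq:dyadic}
\langle q_0,\Delta^{-1}q_0\rangle^{1/2}\le C\sum_{j=0}^J\Sigma_j^{1/2}.
\end{equation}
The left side is the supremum of $\langle q_0,u\rangle$ over $\|\nabla u\|\le1$.
Given such a $u$, extended to $\ZZ^2$, let $u_j$ be its average over dyadic squares of side $2^j$.
We consider these functions on the union of the squares of side $2^J$ that meet $\cD$.
This set is contained in four copies of $\cD$.
The Poincar\'e inequality in a square bounds the norm of $u_j-u_{j+1}$ by $C2^j$.
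The inequality $\Delta\ge4/L^2$ bounds the norm of $u_J$ by $C2^J$.
A function constant on dyadic squares of side $2^j$ and of norm at most $C2^j$ has inner product at most
$C\Sigma_j^{1/2}$ with $q_0$ over $\cD$.
Writing $u=u_J+\sum_{j<J}(u_j-u_{j+1})$ gives \eqref{eq:dyadic}.

Clearly $\Sigma_0=LM/4$. For $j\ge1$, put $r=2^j$. Split $\cD$ into the following $j+1$ parts,
and estimate the version of $\EE\Sigma_j$ in which $q_0$ is restricted to one part.
\begin{enumerate}
\item The part $\cD_r$. It meets at most $CLM/r^2$ dyadic squares.
Lemma \ref{lemma:blocks}, with $\alpha=r^2$, $\beta=4r$ and $T=\lceil\sqrt r\,\rceil$, gives the bound
$C(LMr^{-1/2}+Lr\log^2L)$.
\item The parts $\cD_m\setminus\cD_{2m}$, for $m=2,4,8,\dots,r/2$. Each consists of two strips of $m$ rows,
and each strip meets at most $CL/r$ dyadic squares.
Lemma \ref{lemma:blocks} for each strip, with $\alpha=rm$, $\beta=4r$ and $T=1$, gives the bound $CLr\log^2L$.
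\item The part $\cD\setminus\cD_2$, which has at most five rows. Since $|q_0|=\frac12$, the bound $CLr$ is immediate.
\end{enumerate}
By the triangle inequality,
\[ (\EE\Sigma_j)^{1/2}\le C\bigl(2^{-j/4}\sqrt{LM}+j\,2^{j/2}\sqrt L\,\log L\bigr). \]
Summing over $j$ in \eqref{eq:dyadic} yields $\mathcal E_{L,M}^{1/2}\le C(\sqrt{LM}+L\log^2L)$.
\end{proof}

\section{Trits and the proof of Theorem \ref{theo:main}}\label{section:trits}

Call a $2\times2\times2$ cube \emph{active} in a tiling if a trit can be performed in it.

\begin{lemma}\label{lemma:trits}
In the stationary tiling, the expected number of active cubes in two given consecutive floors is at least $cLM$.
\end{lemma}

\begin{proof}
Let $s_e=\Prob[e\in S_1]$. By \eqref{eq:stat}, the entropy of $S_1$ given $p_0$ is $\log\lambda$.
It is at most the sum of the entropies of the indicators of the edges, hence at most $2\sum\sqrt{s_e}$.
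On the other hand, $\lambda\ge A_{\emptyset,\emptyset}\ge2^{\lfloor L/2\rfloor\lfloor M/2\rfloor}$.
By H\"older's inequality,
\begin{equation}\label{eq:se}
\sum_es_e^2\ge cLM .
\end{equation}

Fix $e$, a rectangle $Q\subseteq\cD$ of two by three squares containing it, and $n=40$.
Let $Q'$ be the set of squares within distance $n$ of $Q$.
We claim that the window over $Q'$, from floor $-n$ to floor $n+1$, contains an active cube with probability at least $cs_e^2$.
Each cube lies in boundedly many such windows and their vertical translates.
So the claim and \eqref{eq:se} prove the lemma.

Let $\xi^+$ be the set of dominoes meeting floors $1,\dots,n$ over $Q'$.
Let $\xi^-$ be the mirror image of the corresponding set below the plug $p_0$.
Given $p_0$, these sets are independent, have the same law, and take at most $C$ values.
By Cauchy--Schwarz, the event
\[ \mathcal M=\{\xi^+=\xi^-\ \text{ and }\ e\in S_n\} \]
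has probability at least $c\,\EE\bigl[\Prob[e\in S_n\mid p_0]^2\bigr]\ge cs_e^2$.
We shall change each tiling in $\mathcal M$, within the window, so as to create an active cube.
By \eqref{eq:stat} such a change preserves probabilities of finite sequences of floors.
Each outcome has at most $C$ preimages, so this proves the claim.

Let $U_{n+1}=Q\cap p_n$, and let $U_n$ be the union of $Q$ with the edges of $S_n$ that meet it.
For $k=n-1,\dots,1$, let $U_k$ be the union of $U_{k+1}$ with the edges of $S_k$ that meet it.
All these sets lie in $Q'$.
Let $\Omega$ consist of the cubes over $U_k$ in floor $k$, for $1\le k\le n+1$, and their mirror images.
On $\mathcal M$, the region $\Omega$ is a union of dominoes of the tiling.
It meets each vertical column in an interval of even length. Retile it with vertical dominoes.

Now the restriction of $q_k$ to $Q$ is the same for all $-n\le k\le n$.
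Neither square of $e$ belongs to $p_n$, so this restriction takes both values.
Call a square a \emph{particle} if its value is $\frac12$, and a \emph{hole} otherwise.
A horizontal domino $\{x,y\}$ in floor $k$ exchanges a particle at $x$ with a hole at $y$.
It can be placed exactly when $x$ and $y$ have these types at level $k-1$ and $(-1)^k\epsilon(x)=1$.
So any such exchange can be made within two floors.

There are between one and five particles in $Q$.
At most fifteen exchanges along a Hamiltonian path of $Q$ produce a $2\times2$ square with exactly one particle or exactly one hole.
Move this particle or hole two steps around the square, in consecutive floors.
The two horizontal dominoes used, together with the vertical domino which then joins these floors over the fourth square, admit a trit.
Finally, undo all the exchanges. The construction takes at most $68<2n$ floors.
It restores the charges on $Q$, so it fits with the rest of the tiling.
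\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The upper bound is the combination of Theorems \ref{theo:sumrule} and \ref{theo:energy}.

For the lower bound, sort the $2\times2\times2$ cubes of $\cR_N$ into eight classes by their positions modulo $2$.
Cubes in one class have disjoint interiors.
By Lemma \ref{lemma:trits}, for large $N$ some class contains at least $cLMN$ active cubes of $\bT_N$ on average.
Call two tilings equivalent if they differ by trits in cubes of this class.
Within an equivalence class the active cubes of this class are fixed, and their orientations are independent and uniform.
Each orientation changes the twist by one unit, independently of the others \cite[Theorem 1]{MS}.
The conditional variance of the twist is therefore one quarter of the number of these cubes.
Hence $\Var\Tw(\bT_N)\ge cLMN$, and \eqref{eq:sigma} concludes the proof.
\end{proof}

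\begin{proof}[Proof of Corollary \ref{coro}]
The local statement in Theorem \ref{theo:S} holds for every sequence $t_N$, so it is uniform on compact sets.
Let $g$ be the standard normal density, and write $\sigma=\sigma_{L,M}$.
Choose $N_0(L,M)$ so that, for $N\ge N_0$, two conditions hold.
First, the distribution function of $\Tw(\bT_N)/(\sigma\sqrt N)$ is uniformly within $1/L$ of the standard normal one.
Second, for all integers $|t|\le L\sigma\sqrt N$,
\[ \Bigl|\sigma\sqrt N\,\Prob[\Tw(\bT_N)=t]-g\Bigl(\frac t{\sigma\sqrt N}\Bigr)\Bigr|\le\frac1L . \]
By Theorem \ref{theo:main}, the ratio $\sigma^2_{L,M}/LM$ stays in $[c,2C]$ along the given sequence.
Pass to a subsequence on which it converges.
\end{proof}

\section{Final remarks}\label{section:final}

The first remaining question is whether $\sigma^2_{L,M}/LM$ has a limit.
A positive answer would remove the subsequences from Corollary \ref{coro}.

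The logarithms in Theorem \ref{theo:main} come from the treatment of the two ends in the direction $\be_2$.
Each crossing path in Proposition \ref{prop:exchange} is cut at a polynomial cost, and the strips near the ends are
estimated separately. We expect $\sigma^2_{L,M}$ to be of order $LM$ for square bases too.

Our estimates concern the Perron vector $\Psi$ and give no useful value for $N_0$.
A lower bound on the spectral gap of $A$, of the order of a negative power of $LM$, would be a natural next step.
Boxes with three comparable sides seem to need more, since their top and bottom are close enough to influence the entire tiling.

Saldanha \cite{S} also asks whether the law of the twist is unimodal.
For even $N$, the characteristic function of the twist is proportional to the squared norm of a column of $A(t)^{N/2}$,
and so it is nonnegative. By Fourier inversion, $0$ is a most likely value.
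We do not know whether the probabilities decrease monotonically on each side of it.

\end{document}
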